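\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\aA}{{}_{\mathcal A}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\I_\bullet}
\newcommand{\Iw}{\I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\U}{\mathbf U}
\newcommand{\Ub}{\mathbf U_\bullet^+}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\dU}{\dot{\mathbf U}}
\newcommand{\dUi}{\dot{\mathbf U}^\imath}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
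\newcommand{\cF}{\mathscr F}
\newcommand{\cJ}{\mathscr J}
\newcommand{\bi}{\mathbf i}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[Integral Serre-Lusztig presentations]{Serre-Lusztig presentations for integral forms of quantum groups and $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Serre-Lusztig relations are defining relations for Lusztig's $\Z[q,q^{-1}]$-form of a quantum group of any symmetrizable Kac-Moody type. From this we obtain an explicit presentation of the integral form of the modified $\imath$quantum group, for every admissible pair.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In this paper we show that the Serre-Lusztig (or higher order Serre) relations are \emph{defining} relations over the ring $\A=\Z[q,q^{-1}]$. We prove this first for Lusztig's integral form of a quantum group of any symmetrizable Kac-Moody type. We then treat the Bao-Wang integral form of the modified $\imath$quantum group, with no restriction on the admissible pair. A presentation survives base change, so these algebras are thereby described by generators and relations at every root of unity and in every characteristic.

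\subsection{}
By the Gabber-Kac theorem \cite{GK81} and its quantum version \cite[33.1]{Lus94}, the negative half $\U^-$ of a quantum group is defined over $\Q(q)$ by the Serre relations. Its integral form $\aA\U^-$ is introduced instead as a subalgebra, the one generated by the divided powers $F_i^{(n)}$. These satisfy
\begin{equation}\label{eq:DP}
F_i^{(m)}F_i^{(n)}=\qbinom{m+n}{n}_iF_i^{(m+n)}.
\end{equation}
Fix a sign $e=\pm1$ and put
\begin{equation}\label{eq:f}
f_{i,j;n,m}=\sum_{r+s=m}(-1)^rq_i^{er(1-na_{ij}-m)}F_i^{(r)}F_j^{(n)}F_i^{(s)}.
\end{equation}
Lusztig \cite[7.1.5]{Lus94} found the further relations
\begin{equation}\label{eq:SL}
f_{i,j;n,m}=0\qquad(i\ne j,\ n\ge1,\ m>-na_{ij}).
\end{equation}
In finite type, $\aA\U^-$ can be described through divided powers of all root vectors \cite{Lus90a,Lus90b}. For $q=1$ and finite type, generators and relations are also the subject of an unpublished manuscript of Takeuchi \cite{Ta}; we have not seen it, and we claim no novelty in that case. We know of no presentation of $\aA\U^-$ in the literature for general Kac-Moody type.

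For an $\imath$quantum group $\Ui$ attached to an admissible pair $(\I=\Iw\cup\Ib,\tau)$, presentations over $\Q(q)$ were developed in \cite{Le03,Ko14,BK15,CLW21a,DeC21,KY21}. Serre-Lusztig relations between $B_i$ and $B_j$ were found in \cite{CLW21b} for $\tau i=i=\wb i$ and $j\in\Iw$, and the condition $\wb i=i$ was removed by Chen, Letzter, Lu and Wang \cite{CLLW22}. See \cite{CLW23} for relations with $\tau i\neq i$, and \cite{Ca23,WZ25} for later developments. The integral form $\aA\dUi$, which carries the $\imath$canonical basis, was defined by Bao and Wang \cite{BW18b,BW21}. They proved that it is free over $\A$ and generated by $\imath$divided powers.

The relations of \cite{CLW21b,CLLW22} are in general not relations among generators of $\aA\dUi$. When $\wb i\ne i$, the divided powers used in \cite{CLLW22} are not integral, as is pointed out there. Even in split type, the middle factor $B_{j,\ov t}^{(n)}$ has a fixed parity $\ov t$, whereas for odd $a_{ji}$ the parity of the weight on which it acts varies from term to term.

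\subsection{}
Our first main result, Theorem~\ref{thm:A}, is an integral Gabber-Kac theorem:
\begin{center}
\emph{the relations \eqref{eq:DP} and \eqref{eq:SL} are defining relations of $\aA\U^-$.}
\end{center}
Equivalently, the algebra defined by these relations has no $\A$-torsion. In particular no relation involving three or more nodes is needed in any specialization. At $q=1$ one obtains a presentation of the Kostant-Tits $\Z$-form. At a root of unity in characteristic zero, four Serre-Lusztig relations for each ordered pair $(i,j)$ suffice, so the specialized algebra is finitely presented in every Kac-Moody type; see Theorem~\ref{thm:root}.

Our second main result, Theorem~\ref{thm:B}, is a presentation of $\aA\dUi$ for an arbitrary admissible pair. It uses $\imath$divided powers $B_{i,l}^{(n)}$ which depend on an integer $l$ rather than on a parity, and it has one explicit relation for each relation \eqref{eq:SL} and each $\imath$weight $\ov\la$. In split type this relation reads
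\begin{multline}\label{eq:split}
\sum_{r+s=m}\ \sum_{u\ge0}(-1)^{r+u}\vs_i^u\,q_i^{er(1-na_{ij}-m)+u(m+s-u+na_{ij}-\la_i)}\qbinom{\la_i-s+u}{u}_i\\
\times B_{i,\la_i-2s-na_{ij}}^{(r-u)}\,B_{j,\la_j-(s-u)a_{ji}}^{(n)}\,B_{i,\la_i}^{(s-u)}\,\one_{\ov\la}=0.
\end{multline}
The theorem includes the cases $j=\tau i$ and $j\in\Ib$.

\subsection{}
The proofs have two ingredients. The first is a comparison of highest weight modules. The relations \eqref{eq:SL} are just what is needed for the abstractly presented algebra to have integrable highest weight modules, which might a priori have torsion. We rule out torsion one Demazure submodule at a time, by means of Kashiwara's string property \cite{Ka93}. This use of the string property, in connection with Joseph's functors \cite{Jo85}, is due to Ryom-Hansen \cite{RH03}, who proved the quantum Kempf vanishing theorem in finite type with it; see also \cite{Wo97}. Exhausting a maximal integrable module by Demazure submodules is an idea of Kumar and Mathieu \cite{Ku87,Ma88}.

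The second ingredient is an inversion formula, Proposition~\ref{prop:inv}, which writes $F_i^{(n)}$ integrally in terms of $\imath$divided powers and raising operators. It converts each relation \eqref{eq:DP} or \eqref{eq:SL} into a relation of $\aA\dUi$ with the same leading term. A filtration argument of the kind used over $\Q(q)$ in \cite{Le03,Ko14} then finishes the proof.

Section~\ref{sec:iDP} fixes notation and treats the $\imath$divided powers. Section~\ref{sec:QG} contains the results on quantum groups, and depends only on \S\ref{ss:QG}. Section~\ref{sec:iQG} gives the presentation of $\aA\dUi$.

\section{$\imath$Divided powers in modified $\imath$quantum groups}\label{sec:iDP}

\subsection{The integral form of $\dU$}\label{ss:QG}
We follow \cite{Lus94}. Fix a Cartan datum $(\I,\cdot)$ and a root datum $(Y,X,\langle\cdot,\cdot\rangle)$ whose simple roots $\alpha_i\in X$ and simple coroots $h_i\in Y$ are linearly independent. Write
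\[
a_{ij}=\langle h_i,\alpha_j\rangle,\qquad \la_i=\langle h_i,\la\rangle\quad(\la\in X),\qquad q_i=q^{i\cdot i/2}.
\]
Quantum integers, factorials and binomial coefficients with subscript $i$ are the symmetric ones in $q_i$; the upper entry of a binomial coefficient may be any integer. Divided powers of negative degree are $0$, and those of degree $0$ are $1$.

The quantum group $\U$ is generated over $\Q(q)$ by $E_i,F_i$ and $K_h$ ($h\in Y$), and we put $K_i=K_{(i\cdot i/2)h_i}$. The $\A$-subalgebras $\aA\U^+$ and $\aA\U^-$ are generated by the $E_i^{(n)}$ and by the $F_i^{(n)}$, respectively. They have $\A$-bases of weight vectors. Let $\dU=\bigoplus_{\la\in X}\U\one_\la$ be the modified form. Multiplication gives an isomorphism
\begin{equation}\label{eq:tri}
\aA\U^-\otimes_\A\aA\U^+\cong\aA\dU\one_\la,
\end{equation}
and we have \cite[23.1, 23.2]{Lus94}
\begin{equation}\label{eq:EF}
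\begin{split}
E_i^{(m)}F_j^{(n)}\one_\la&=F_j^{(n)}E_i^{(m)}\one_\la\qquad(i\ne j),\\
E_i^{(m)}F_i^{(n)}\one_\la&=\sum_{t\ge0}\qbinom{m-n+\la_i}{t}_iF_i^{(n-t)}E_i^{(m-t)}\one_\la.
\end{split}
\end{equation}
The formulas \eqref{eq:EF} are formal consequences over $\Q(q)$ of their case $m=n=1$.

Write $|x|$ for the weight of a homogeneous element $x$. The linear maps $r_i,{}_ir$ on $\U^+$ send $1$ to $0$ and $E_j$ to $\delta_{ij}$, and satisfy
\[
r_i(xx')=x\,r_i(x')+q_i^{\langle h_i,|x'|\rangle}r_i(x)x',\qquad
{}_ir(xx')={}_ir(x)x'+q_i^{\langle h_i,|x|\rangle}x\,{}_ir(x').
\]
By \cite[3.1.6]{Lus94},
\begin{equation}\label{eq:xF}
xF_i-F_ix=\frac{r_i(x)K_i-K_i^{-1}\,{}_ir(x)}{q_i-q_i^{-1}}\qquad(x\in\U^+).
\end{equation}

\subsection{The integral form of $\dUi$}
Let $(\I=\Iw\cup\Ib,\tau)$ be an admissible pair \cite[Definition 2.3]{Ko14}. As in \cite{BW21}, we assume that $\tau$ extends to involutions of $X$ and $Y$ preserving the pairing. Let $\wb$ be the longest element of the Weyl group of $\Ib$, and let $T_w=T''_{w,+1}$ be Lusztig's braid group operators. Fix nonzero parameters $\vs_i\in\A$ ($i\in\Iw$) such that $\vs_i=\vs_{\tau i}$ whenever $\langle h_i,\wb\alpha_{\tau i}\rangle=0$. Put
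\[
B_i=F_i+\cE_i,\qquad
\cE_i=\begin{cases}\vs_iT_{\wb}(E_{\tau i})K_i^{-1}&\text{if }i\in\Iw,\\0&\text{if }i\in\Ib,\end{cases}
\]
and
\[
X_\imath=X/\{\la+\wb\tau\la\mid\la\in X\},\qquad Y^\imath=\{h\in Y\mid \wb\tau h=-h\}.
\]
We write $\ov\la$ for the class of $\la$ in $X_\imath$. Let $\Ub$ be the subalgebra generated by the $E_j$ with $j\in\Ib$, and let $\aA\Ub=\Ub\cap\aA\U^+$. The $\imath$quantum group $\Ui\subset\U$ is generated by $\Ub$, the $B_i$ ($i\in\I$) and the $K_h$ ($h\in Y^\imath$). It is graded by $X_\imath$, with $B_i$ in degree $-\ov{\alpha_i}$.

The modified $\imath$quantum group is $\dUi=\bigoplus_{\zeta\in X_\imath}\Ui\one_\zeta$, where
\[
\Ui\one_\zeta=\Ui\Big/\sum_{h\in Y^\imath}\Ui(K_h-q^{\langle h,\zeta\rangle}),\qquad
u\one_\zeta\cdot u'\one_{\zeta'}=\delta_{\zeta,\zeta'+\deg u'}\,uu'\one_{\zeta'}.
\]
It acts on every weight module over $\U$, with $\one_\zeta$ projecting onto the weights of class $\zeta$. Following \cite{BW18b,BW21}, its integral form is
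\[
\aA\dUi=\{u\in\dUi\mid u\cdot\aA\dU\subset\aA\dU\}.
\]

Let $\mathfrak n$ be the two-sided ideal of $\U^+$ generated by the $E_i$ with $i\in\Iw$, so that $\U^+=\Ub\oplus\mathfrak n$. For $\la\in X$, the subspace $\U^-\mathfrak n\one_\la$ is a $\U$-submodule of $\dU\one_\la$. Let $M(\la)$ be the quotient, $v_\la$ the image of $\one_\la$, and $\aA M(\la)$ the image of $\aA\dU\one_\la$. By \eqref{eq:tri},
\begin{equation}\label{eq:M}
\aA\U^-\otimes_\A\aA\Ub\cong\aA M(\la),\qquad x\otimes x'\mapsto xx'v_\la.
\end{equation}
We filter $M(\la)$ by \emph{height}, that is, by the total degree of $x$ in the $F_i$. The operators $E_i$ and $K_h$ do not increase height. The next lemma is known; cf.\ \cite[\S3]{BW18b}.

\begin{lem}\label{lem:free}
The map $\Ui\one_{\ov\la}\to M(\la)$, $u\one_{\ov\la}\mapsto uv_\la$, is bijective.
\end{lem}

\begin{proof}
Choose monomials $F_J$ in the $F_i$ which form a basis of $\U^-$, and let $B_J$ be the same monomials in the $B_i$. By \cite[Proposition 6.2]{Ko14}, $\Ui$ is spanned by the $B_JxK_h$ with $x\in\Ub$ and $h\in Y^\imath$. Since $B_Jxv_\la\equiv F_Jxv_\la$ modulo smaller height, the lemma follows from \eqref{eq:M}.
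\end{proof}

For $i\in\Iw$, the algebra $\Ub$ commutes with $F_i$ and with $B_i$ \cite[\S5]{Ko14}, hence with $\cE_i$. Put
\[
z_i=r_i(T_{\wb}E_i)\in\Ub,\qquad
\delta_i=\begin{cases}1&\text{if }\wb\alpha_i=\alpha_i,\\0&\text{otherwise.}\end{cases}
\]
If $\delta_i=1$, then $a_{ij}=0$ for all $j\in\Ib$, so $T_{\wb}E_i=E_i$ and $z_i=1$. For $n\in\Z$ and $\mu\in X$, set
\begin{equation}\label{eq:c}
c_i(n,\mu)=\vs_i\,q_i^{na_{i,\tau i}-\mu_i}\;
\frac{q_i^{\mu_{\tau i}-n+1}z_{\tau i}-\delta_i\,q_i^{n-1-\mu_{\tau i}}}{q_i-q_i^{-1}}\ \in\Ub.
\end{equation}

\begin{lem}\label{lem:comm}
For $i,j\in\Iw$, $n\ge0$ and $\mu\in X$, we have
\begin{equation}\label{eq:comm}
\cE_iF_j^{(n)}\one_\mu=q_i^{na_{ij}}F_j^{(n)}\cE_i\one_\mu+\delta_{j,\tau i}\,c_i(n,\mu)F_j^{(n-1)}\one_\mu.
\end{equation}
If $\tau i=i$, then $z_i$ is central in $\Ub$.
\end{lem}

\begin{proof}
We first check that ${}_jr(T_{\wb}E_j)=\delta_j$. This is clear if $\delta_j=1$. Otherwise $s_j\wb\alpha_j$ is a positive root, so $T_jT_{\wb}E_j\in\U^+$ by \cite[40.1.2]{Lus94}, and then ${}_jr(T_{\wb}E_j)=0$ by \cite[38.1.6]{Lus94}. Hence \eqref{eq:xF} gives
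\[
[T_{\wb}E_{\tau i},F_j]=\delta_{j,\tau i}\frac{z_jK_j-\delta_jK_j^{-1}}{q_j-q_j^{-1}}.
\]
Apply this to each of the $n$ factors of $F_j^n\one_\mu$, and use $\sum_{p=0}^{n-1}q_j^{\pm(\mu_j-2p)}=q_j^{\pm(\mu_j-n+1)}[n]_j$. As $q_{\tau i}=q_i$ and $\delta_{\tau i}=\delta_i$, we get \eqref{eq:comm}. If $\tau i=i$ and $\delta_i=0$, then $z_i$ is a scalar multiple of $\cE_iF_i-q_i^2F_i\cE_i$, which commutes with $\Ub$.
\end{proof}

\subsection{The $\imath$divided powers $B_{i,l}^{(n)}$}
Call a node $i$ \emph{split} if $\tau i=i\in\Iw$ and $\delta_i=1$. Put $\sigma_i=\vs_i$ if $i$ is split, and $\sigma_i=0$ otherwise. For $n,l\in\Z$, let
\[
\gamma_i(n,l)=\begin{cases}
q_i^{n+1}\,\dfrac{\vs_iz_i-\sigma_iq_i^{2(n-1-l)}}{q_i-q_i^{-1}}&\text{if }\tau i=i\in\Iw,\\[2mm]
0&\text{for all other }i\in\I.\end{cases}
\]
By \eqref{eq:comm}, for every $i\in\I$ we have
\begin{equation}\label{eq:comm1}
\cE_iF_i^{(n)}\one_\mu=q_i^{2n}F_i^{(n)}\cE_i\one_\mu+\gamma_i(n,\mu_i)F_i^{(n-1)}\one_\mu.
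\end{equation}
We define $B_{i,l}^{(n)}\in\Ui$ by $B_{i,l}^{(0)}=1$, $B_{i,l}^{(n)}=0$ for $n<0$, and
\begin{equation}\label{eq:rec}
B_iB_{i,l}^{(n)}=[n+1]_iB_{i,l}^{(n+1)}+\gamma_i(n,l)B_{i,l}^{(n-1)}.
\end{equation}
This recursion holds for all $n\in\Z$. The element $B_{i,l}^{(n)}$ has degree $-n\ov{\alpha_i}$, and for $i\in\Iw$ it commutes with $\Ub$ by Lemma~\ref{lem:comm}. If $i$ is not split, it does not depend on $l$ and is also written $B_i^{(n)}$. It equals $B_i^n/[n]_i!$ unless $\tau i=i\in\Iw$.

If $i$ is split, the parity of $\la_i$ depends only on $\ov\la$. We say that $l$ is \emph{compatible} with $(i,\ov\la)$ if $i$ is not split or $l\equiv\la_i\pmod2$.

\begin{lem}\label{lem:shift}
For all $i\in\I$ and $n,l\in\Z$, we have
\begin{equation}\label{eq:shift}
B_{i,l+2}^{(n)}=B_{i,l}^{(n)}-\sigma_i\,q_i^{2(n-2-l)}B_{i,l}^{(n-2)}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $i$ is split, and we drop the subscript $i$. Thus $\gamma(n,l)=\vs q^{2n-l}[l-n+1]$. Put $P_n=B_{i,l}^{(n)}$, $d_n=\vs q^{2(n-2-l)}$ and $Q_n=P_n-d_nP_{n-2}$. Then
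\[
BQ_n=[n+1]P_{n+1}+\big(\gamma(n,l)-[n-1]d_n\big)P_{n-1}-d_n\gamma(n-2,l)P_{n-3}.
\]
We have $d_n\gamma(n-2,l)=d_{n-1}\gamma(n,l+2)$ and
\[
\gamma(n,l+2)-\gamma(n,l)=\vs q^{3n-3-2l}[2]=[n+1]d_{n+1}-[n-1]d_n.
\]
So $BQ_n=[n+1]Q_{n+1}+\gamma(n,l+2)Q_{n-1}$. Since $Q_{-1}=0$ and $Q_0=1$, we get $Q_n=B_{i,l+2}^{(n)}$.
\end{proof}

Put $\cE_i^{(u)}=\cE_i^u/[u]_i!$. For $i\in\Iw$ we have $\cE_i^{(u)}\one_\mu=x_{i,\mu}^{(u)}\one_\mu$, where
\begin{equation}\label{eq:x}
x_{i,\mu}^{(u)}=\vs_i^u\,q_i^{-u\mu_i-\binom u2\langle h_i,\wb\alpha_{\tau i}\rangle}\,T_{\wb}(E_{\tau i}^{(u)}).
\end{equation}
This element lies in $\aA\U^+$ by \cite[41.1.3]{Lus94}.

\begin{prop}[Inversion formula]\label{prop:inv}
For $i\in\I$, $n\ge0$ and $\mu\in X$, we have
\begin{equation}\label{eq:inv}
F_i^{(n)}\one_\mu=\sum_{u=0}^n(-1)^uq_i^{u(n-1)}B_{i,\mu_i}^{(n-u)}\,\cE_i^{(u)}\one_\mu.
\end{equation}
Moreover, $B_{i,l}^{(n)}\one_\zeta\in\aA\dUi$ whenever $l$ is compatible with $(i,\zeta)$.
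\end{prop}

\begin{proof}
We drop the subscript $i$, put $l=\mu_i$, and use induction on $n$. The case $n=0$ is trivial. By \eqref{eq:comm1},
\[
[n+1]F^{(n+1)}\one_\mu=BF^{(n)}\one_\mu-q^{2n}F^{(n)}\cE\one_\mu-\gamma(n,l)F^{(n-1)}\one_\mu.
\]
Expand the three terms by \eqref{eq:inv}. In the middle term the index is $l+2$ if $i$ is split, and is irrelevant otherwise. With $k=n-u$, the left coefficient of $(-1)^uq^{u(n-1)}\cE^{(u)}\one_\mu$ is
\[
BB_l^{(k)}+q^{n+1}[u]B_{l+2}^{(k+1)}-q^{-u}\gamma(n,l)B_l^{(k-1)}.
\]
By \eqref{eq:rec} and \eqref{eq:shift}, this equals
\[
\big([k+1]+q^{n+1}[u]\big)B_l^{(k+1)}
+\Big(\gamma(k,l)-q^{-u}\gamma(n,l)-\sigma q^{n+1+2(k-1-l)}[u]\Big)B_l^{(k-1)}.
\]
The first bracket is $q^u[n+1]$, and the second vanishes by the definition of $\gamma$. This proves \eqref{eq:inv} for $n+1$.

For the last assertion we must show that $B_l^{(n)}\one_\mu\in\aA\dU$ for all $\mu$ and all $l$ compatible with $(i,\ov\mu)$. Assume this in degrees less than $n$. Then the terms of \eqref{eq:inv} with $u\ge1$ lie in $\aA\dU$, and hence so does the term $B_{\mu_i}^{(n)}\one_\mu$ with $u=0$. The other compatible values of $l$ are reached by \eqref{eq:shift}.
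\end{proof}

\begin{rem}\label{rem:old}
For split $i$, the relations \eqref{eq:rec} and \eqref{eq:shift} give
\[
B_iB_{i,n-1}^{(n)}=[n+1]_iB_{i,n-1}^{(n+1)},\qquad
B_iB_{i,n-2}^{(n)}=[n+1]_iB_{i,n}^{(n+1)}+q_i\vs_i[n]_iB_{i,n-2}^{(n-1)}.
\]
So $B_{i,n-1}^{(n)}$ and $B_{i,n-2}^{(n)}$ are the $\imath$divided powers of \cite{BW18a,BeW18,CLW21b} of parities $\ov{n-1}$ and $\ov n$. For $\tau i=i\in\Iw$ with $\delta_i=0$, \eqref{eq:rec} is a $q$-Hermite recursion. Elements of this kind occur in \cite[\S5]{BW21} and \cite{CKY21,KY21}. They differ from the divided powers of \cite{CLLW22}.
\end{rem}

\section{A completeness property for quantum groups}\label{sec:QG}

The main purpose of this section is to prove the following theorem.

\begin{thm}[Completeness of the Serre-Lusztig relations]\label{thm:A}
For any Cartan datum, the $\A$-algebra $\aA\U^-$ has a presentation with generators $F_i^{(n)}$ $(i\in\I,\ n\ge1)$ and relations \eqref{eq:DP} and \eqref{eq:SL}.
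\end{thm}

The statement does not depend on the root datum, so in the proof we assume that $X$ contains weights $\omega_j$ with $\langle h_i,\omega_j\rangle=\delta_{ij}$. For dominant $\la$, let $L(\la)$ be the simple $\U$-module with highest weight vector $\eta_\la$, and let $\aA L(\la)=\aA\U^-\eta_\la$.

Let $\cF$ be the free $\Q(q)$-algebra on the $F_i$, and let $\aA\cF$ be its $\A$-subalgebra generated by the $F_i^{(n)}$. The products $F_{i_1}^{(n_1)}\cdots F_{i_k}^{(n_k)}$ with all $n_p\ge1$ and $i_p\neq i_{p+1}$ form an $\A$-basis of $\aA\cF$. Hence $\aA\cF$ is presented by \eqref{eq:DP} alone. Let $\cJ\subset\aA\cF$ be the two-sided ideal generated by the left sides of \eqref{eq:SL}. We must show that $\cJ$ is the whole kernel of $\aA\cF\to\aA\U^-$.

\subsection{Highest weight modules for the presented algebra}
For $i\ne j$, let $\mathscr S_{n,m}\subset\aA\cF$ be the $\A$-span of the $F_i^{(r)}F_j^{(n)}F_i^{(s)}$ with $r+s=m$.

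\begin{lem}\label{lem:sat}
Modulo $\cJ$, the module $\mathscr S_{n,m}$ is spanned by the $F_i^{(r)}F_j^{(n)}F_i^{(m-r)}$ with $r\le-na_{ij}$. Every element of $\mathscr S_{n,m}$ which vanishes in $\U^-$ lies in $\cJ$.
\end{lem}

\begin{proof}
Both claims are clear for $n=0$, so let $n\ge1$. For $r>-na_{ij}$, the element $f_{i,j;n,r}F_i^{(m-r)}\in\cJ$ is a unit times $F_i^{(r)}F_j^{(n)}F_i^{(m-r)}$, plus an $\A$-combination of such monomials with smaller $r$. This gives the first claim. For the second, it suffices to show that the monomials with $r\le\min(m,-na_{ij})$ are linearly independent in $\U^-$.

Right multiplication by $E_i$ on $\U^+$ is injective. Indeed, if $x\neq0$ and $k$ is maximal with $r_i^k(x)\ne0$, then $r_i^{k+1}(xE_i)=q_i^k[k+1]_i\,r_i^k(x)\neq0$. The same therefore holds for $F_i$ on $\U^-$. Given a nontrivial linear relation, let $d\le-na_{ij}$ be the largest $r$ occurring in it. Cancel $F_i^{m-d}$ on the right and apply the result to $\eta=\eta_{n\omega_j}$. As $F_i\eta=0$, we get $F_i^{(d)}F_j^{(n)}\eta=0$. But $F_j^{(n)}\eta$ is nonzero, is killed by $E_i$, and has $h_i$-weight $-na_{ij}\ge d$. This is a contradiction.
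\end{proof}

Fix a dominant weight $\la$, and let $\cF\eta$ be the free $\cF$-module on a vector $\eta$ of weight $\la$. Define operators $E_i$ on it by $E_i\eta=0$ and $E_iF_jy=F_jE_iy+\delta_{ij}[\mu_i]_i\,y$, for $y$ of weight $\mu$. Then \eqref{eq:EF} holds on $\cF\eta$, and so the $E_i^{(t)}$ preserve $\aA\cF\eta$. Put
\[
V(\la)=\aA\cF\eta\Big/\Big(\cJ\eta+\sum_{i\in\I}\sum_{n>\la_i}\aA\cF\,F_i^{(n)}\eta\Big).
\]

\begin{lem}\label{lem:V}
The operators $E_k^{(t)}$ descend to $V(\la)$. For each $i\in\I$, every vector of $V(\la)$ is killed by $F_i^{(N)}$ for all large $N$.
\end{lem}

\begin{proof}
Both summands in the denominator are $\aA\cF$-submodules. By \eqref{eq:EF}, it is enough to apply $E_k^{(t)}$ to generators of these submodules.

For $n>\la_i$ and $t\geq1$ we have $E_k^{(t)}F_i^{(n)}\eta=\delta_{ik}\qbinom{t-n+\la_i}{t}_iF_i^{(n-t)}\eta$. If $n-t\le\la_i$, then $0\le t-n+\la_i<t$ and the coefficient vanishes. So the second summand is stable.

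The first summand is generated by the vectors $fy$, where $f=f_{i,j;n,m}$ is as in \eqref{eq:SL} and $y\in\aA\cF\eta$ has some weight $\mu$. Moving $E_k^{(t)}$ across $f$ by \eqref{eq:EF} gives
\[
E_k^{(t)}fy=\sum_{u=0}^tf_u\,E_k^{(t-u)}y.
\]
Here $f_u\in\mathscr S_{n,m-u}$ if $k=i$, $f_u\in\mathscr S_{n-u,m}$ if $k=j$, and $f_u=\delta_{u0}f$ otherwise. The same computation in $\dU$ gives $0=E_k^{(t)}f\one_\mu=\sum_uf_uE_k^{(t-u)}\one_\mu$. By \eqref{eq:tri}, each $f_u$ vanishes in $\U^-$. Hence $f_u\in\cJ$ by Lemma~\ref{lem:sat}, and $\cJ\eta$ is stable.

Finally, suppose that $y\in V(\la)$ is killed by $F_i^{(N)}$ for all large $N$. Then so is $F_i^{(n)}y$, and so is $F_j^{(n)}y$ for $j\ne i$ by the first claim of Lemma~\ref{lem:sat}. Since the image of $\eta$ has this property, every vector has it.
\end{proof}

We thus have a surjection
\[
\pi:V(\la)\longrightarrow\aA L(\la),\qquad \eta\mapsto\eta_\la,
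\]
which commutes with all $E_i^{(t)}$ and $F_i^{(t)}$. To prove that it is injective we need a rank one statement which remains valid in the presence of torsion.

\begin{lem}\label{lem:rk1}
Fix $i\in\I$, and let $Q$ be a quotient of $V(\la)$ by an $X$-graded $\A$-submodule stable under all $E_i^{(t)}$ and $F_i^{(t)}$. Let $y\in Q$ have weight $\mu$, with $\mu_i=-n\le0$. If $E_i^{(t)}y=0$ for all $t\ge n$, then $y=0$.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. Let $z$ be a variable. By Lemma~\ref{lem:V}, the series $G(z)=\sum_{N\ge0}E_i^{(N)}F_i^{(N)}y\,z^N$ is a polynomial with coefficients in $Q$. By \eqref{eq:EF},
\[
G(z)=\Big(\sum_{k\ge0}\qbinom{-n}{k}_iz^k\Big)\Big(\sum_{t=0}^{n-1}F_i^{(t)}E_i^{(t)}y\,z^t\Big).
\]
By the $q$-Vandermonde identity, the first factor is the inverse of $P(z)=\sum_{k}\qbinom nk_iz^k$. So $P(z)G(z)$ equals the second factor, which has degree less than $n$. As $P$ is monic of degree $n$, we must have $G=0$. Hence $y=G(0)=0$.
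\end{proof}

\subsection{Demazure submodules}
Let $\mathbf B(\la)$ be the canonical (lower global) basis, which is an $\A$-basis of $\aA L(\la)$. For each $i\in\I$, the crystal operators partition it into \emph{$i$-strings} $(b_0,\dots,b_n)$, in which $b_a$ has $h_i$-weight $n-2a$. We call $n$ the \emph{length} and $b_0$ the \emph{head} of the string, and we put $b_a=0$ for $a\notin[0,n]$. For a sequence $\bi=(i_1,\dots,i_k)$ in $\I$, let $L_\bi$ be the $\Q(q)$-span of the vectors
\[
F_{i_k}^{(n_k)}\cdots F_{i_1}^{(n_1)}\eta_\la\qquad(n_1,\dots,n_k\ge0).
\]
This is the Demazure module attached to the Demazure product of $s_{i_k},\dots,s_{i_1}$, and it is finite dimensional. We use the following results of Kashiwara, valid in every symmetrizable type; see \cite[\S3.1 and Propositions 3.2.3, 3.3.5]{Ka93}.

\begin{itemize}
\item[(K1)] Let $(b_0,\dots,b_n)$ be an $i$-string. Modulo the span of the $i$-strings of length greater than $n$,
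\[
F_i^{(t)}b_a\equiv\qbinom{a+t}{t}_ib_{a+t},\qquad E_i^{(t)}b_a\equiv\qbinom{n-a+t}{t}_ib_{a-t}.
\]
\item[(K2)] The space $L_\bi$ is spanned by a subset $\mathbf B_\bi$ of $\mathbf B(\la)$. For each $i\in\I$, the intersection of $\mathbf B_\bi$ with an $i$-string is empty, or the head alone, or the whole string.
\end{itemize}

Let $V_\bi\subset V(\la)$ be the $\A$-span of the vectors $F_{i_k}^{(n_k)}\cdots F_{i_1}^{(n_1)}\eta$. By \eqref{eq:EF}, it is stable under $E_i^{(t)}$ for all $i$ and $t$.

\begin{prop}\label{prop:Dem}
For every sequence $\bi$, the map $\pi$ restricts to an isomorphism from $V_\bi$ onto the $\A$-span of $\mathbf B_\bi$.
\end{prop}

\begin{proof}
This is clear for the empty sequence. Assume it for $\bi$, and let $\bi'=(\bi,i)$. For $b\in\mathbf B_\bi$, let $\hat b\in V_\bi$ be its preimage. Let $N^n$ be the $\A$-span of those $\hat b$ for which $b$ lies on an $i$-string of length at least $n$. By (K1) and the induction hypothesis, $N^n$ is stable under the $E_i^{(t)}$. Therefore
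\[
P^n=\sum_{a\ge0}F_i^{(a)}N^n
\]
is stable under all $E_i^{(t)}$ and $F_i^{(t)}$. We have $P^0=V_{\bi'}$, and $P^n=0$ for large $n$.

\vspace{2mm}
{\bf Claim ($\star$).} The module $P^n/P^{n+1}$ is spanned by the $F_i^{(a)}\hat b_0$, where $0\le a\le n$ and $b_0\in\mathbf B_\bi$ is the head of an $i$-string of length $n$.
\vspace{2mm}

We compute in $Q=V(\la)/P^{n+1}$. Let $(b_0,\dots,b_n)$ be an $i$-string which meets $\mathbf B_\bi$. Then $b_0\in\mathbf B_\bi$ by (K2), and $E_i^{(t)}\hat b_0=0$ in $Q$ for $t>0$ by (K1).

For $a>n$, the vector $F_i^{(a)}\hat b_0$ has $h_i$-weight $-(2a-n)$. It is killed by $E_i^{(t)}$ for all $t>a$, and in particular for all $t\ge2a-n$. So it is zero by Lemma~\ref{lem:rk1}.

If $\mathbf B_\bi$ contains another element of the string, then it contains all of them, by (K2). In this case put $d_a=\hat b_a-F_i^{(a)}\hat b_0\in Q$. By (K1) and \eqref{eq:EF},
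\[
E_i^{(t)}d_n=d_{n-t}\quad(0\le t\le n),\qquad E_i^{(t)}d_n=0\quad(t>n).
\]
Since $d_0=0$ and $d_n$ has $h_i$-weight $-n$, Lemma~\ref{lem:rk1} gives $d_n=0$. Hence every $d_a$ is zero. Together with \eqref{eq:DP}, this proves Claim ($\star$).

By (K1), the vectors $F_i^{(a)}b_0$, where $(b_0,\dots,b_n)$ runs over \emph{all} $i$-strings and $0\le a\le n$, are related to $\mathbf B(\la)$ by a unitriangular matrix over $\A$ in each weight space. So they form an $\A$-basis of $\aA L(\la)$. By Claim ($\star$), $V_{\bi'}$ has a spanning family which $\pi$ maps bijectively onto a part of this basis. Thus $\pi$ is injective on $V_{\bi'}$, and $\pi(V_{\bi'})$ is a direct summand of $\aA L(\la)$. Its $\Q(q)$-span is $L_{\bi'}$. Therefore $\pi(V_{\bi'})=L_{\bi'}\cap\aA L(\la)$, which is the $\A$-span of $\mathbf B_{\bi'}$ by (K2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Any finite set of sequences consists of subsequences of a single sequence, so every vector of $V(\la)$ lies in some $V_\bi$. By Proposition~\ref{prop:Dem}, $\pi$ is injective for every dominant $\la$.

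Let $x\in\aA\cF$ have weight $-\sum_i\nu_i\alpha_i$, and suppose that $x$ vanishes in $\U^-$. Take $\la=\sum_i\nu_i\omega_i$. Then $x\eta_\la=0$, so $x\eta=0$ in $V(\la)$. The submodules $\aA\cF\,F_i^{(n)}\eta$ with $n>\nu_i$ contain no nonzero vector of the weight of $x\eta$. Hence $x\in\cJ$.
\end{proof}

\begin{cor}\label{cor:Udot}
The $\A$-algebra $\aA\dU$ has a presentation with orthogonal idempotents $\one_\la$, generators $E_i^{(n)}\one_\la=\one_{\la+n\alpha_i}E_i^{(n)}\one_\la$ and $F_i^{(n)}\one_\la=\one_{\la-n\alpha_i}F_i^{(n)}\one_\la$, and the following relations: \eqref{eq:EF}, and \eqref{eq:DP} and \eqref{eq:SL} both for the $F$'s and for the $E$'s.
\end{cor}

\begin{proof}
In the presented algebra, \eqref{eq:EF} moves all $E$'s to the right. By Theorem~\ref{thm:A}, the left ideal generated by $\one_\la$ is then a quotient of $\aA\U^-\otimes_\A\aA\U^+$. Now apply \eqref{eq:tri}.
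\end{proof}

Tensor products are right exact, so both presentations hold for $R\otimes_\A\aA\U^-$ and $R\otimes_\A\aA\dU$, where $R$ is any commutative $\A$-algebra.

\begin{rem}
If $|\I|\geq2$, the relations \eqref{eq:SL} with $n\le n_0$ never suffice over $\A$. Let $\ell$ be an odd prime larger than $n_0$ and all $i\cdot i$, and specialize $q$ to a primitive $\ell$th root of unity in $\mathbb C$. Send $F_i^{(n)}$ to $x_i^{n/\ell}/(n/\ell)!$ if $\ell$ divides $n$, and to $0$ otherwise. By the $q$-Lucas formula \cite[34.1.2]{Lus94}, this defines a homomorphism from $\aA\cF$ to the free algebra $\mathbb C\langle x_i\mid i\in\I\rangle$. It kills every $f_{i,j;n,m}$ with $1\le n\le n_0$, but it does not kill $f_{i,j;\ell,\ell(1-a_{ij})}$.
\end{rem}

\subsection{Finite presentations at roots of unity}
Let $\Bbbk$ be a field of characteristic $0$, made into an $\A$-algebra by sending $q$ to a root of unity $\xi$ of any order. Let $\ell_i$ be the order of $\xi^{i\cdot i}$. For $0\le a<\ell_i$ and $b\geq0$, the Laurent polynomial $[a+\ell_ib]_i!/([\ell_i]_i!)^b$ does not vanish at $\xi$. Indeed, for $\ell_i>1$ its numerator and denominator both vanish there to order exactly $b$, and for $\ell_i=1$ neither vanishes. So over $\Bbbk$,
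\begin{equation}\label{eq:mono}
F_i^{(a+\ell_ib)}\ \text{ is a nonzero scalar multiple of }\ F_i^a\big(F_i^{(\ell_i)}\big)^b.
\end{equation}
In the next theorem, each divided power stands for this multiple.

\begin{thm}\label{thm:root}
The algebra $\Bbbk\otimes_\A\aA\U^-$ is finitely presented. It has generators $F_i$ and $F_i^{(\ell_i)}$ $(i\in\I)$, which coincide if $\ell_i=1$, and the following defining relations:
\begin{enumerate}
\item $F_i^{\ell_i}=0$ and $F_iF_i^{(\ell_i)}=F_i^{(\ell_i)}F_i$, if $\ell_i>1$;
\item $f_{i,j;n,m}=0$, where $i\ne j$, $n\in\{1,\ell_j\}$, and $m$ is either $1-na_{ij}$ or the least multiple of $\ell_i$ greater than $-na_{ij}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:mono}, the relations (1) define $\Bbbk\otimes_\A\aA\cF$. Let $\cJ'$ be its ideal generated by the relations (2). By Theorem~\ref{thm:A}, it suffices to show that $\cJ'$ contains all the relations \eqref{eq:SL}.

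Fix $i$. For homogeneous $x\in\cF$, put $N(x)=\langle h_i,|x|\rangle$ and $\ad(x)=xF_i-q_i^{eN(x)}F_ix$. By the $q$-binomial theorem, the operator $\ad^{(m)}=\ad^m/[m]_i!$ is given by
\[
\ad^{(m)}(x)=\sum_{r+s=m}(-1)^rq_i^{er(1+N(x)-m)}F_i^{(r)}xF_i^{(s)}.
\]
In particular $\ad^{(m)}(F_j^{(n)})=f_{i,j;n,m}$. From $\ad(xy)=x\ad(y)+q_i^{eN(y)}\ad(x)y$ we get, in the same way,
\begin{equation}\label{eq:Leib}
\ad^{(m)}(xy)\in\sum_{r+s=m}q^{\Z}\,\ad^{(r)}(x)\ad^{(s)}(y).
\end{equation}
The operators $\ad^{(m)}$ preserve $\aA\cF$. Thus they act on $\Bbbk\otimes_\A\aA\cF$, where they preserve $\cJ'$, satisfy \eqref{eq:Leib}, and multiply as in \eqref{eq:DP}.

Call $x$ \emph{good} if $\ad^{(m)}(x)\in\cJ'$ for all $m>N(x)$. Let $x=F_j^{(n)}$ with $j\neq i$ and $n\in\{1,\ell_j\}$, and let $m_0\le m_1$ be the two values of $m$ in (2). By \eqref{eq:mono}, $\ad^{(m)}$ is divisible by $\ad^{(m_0)}$ when $m_0\le m<m_1$, and by $\ad^{(m_1)}$ when $m\ge m_1$. So $x$ is good. Products of good elements are good by \eqref{eq:Leib}. Hence every $F_j^{(n)}$ is good, by \eqref{eq:mono}.
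\end{proof}

\section{The Serre-Lusztig presentation of $\imath$quantum groups}\label{sec:iQG}

We return to an arbitrary admissible pair and to the notation of Section~\ref{sec:iDP}.

\subsection{The coefficients $Z_i$ and $Z_{ij}$}
For $i\in\Iw$, $\mu\in X$ and $0\le u\le n$, put
\begin{equation}\label{eq:Z}
Z_i(n,u;\mu)=\frac1{[u]_i!}\prod_{k=n-u+1}^nc_i(k,\mu),
\end{equation}
with $c_i$ as in \eqref{eq:c}. Let $v$ be a vector of weight $\mu$ in a $\U$-module, with $\cE_iv=0$. Iterating \eqref{eq:comm}, we find
\begin{equation}\label{eq:Zact}
\cE_i^{(u)}F_{\tau i}^{(n)}v=Z_i(n,u;\mu)\,F_{\tau i}^{(n-u)}v,
\end{equation}
and the left side is $0$ for $u>n$. Taking $v=v_\mu$ and using \eqref{eq:M}, we see that $Z_i(n,u;\mu)\in\aA\Ub$. If $\delta_i=1$, as always happens in quasi-split type, this coefficient is the scalar
\begin{equation}\label{eq:Zqs}
Z_i(n,u;\mu)=\vs_i^u\,q_i^{a_{i,\tau i}\left(un-\binom u2\right)-u\mu_i}\qbinom{\mu_{\tau i}-n+u}{u}_i.
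\end{equation}

A second family is needed only for $\tau i=i\in\Iw$ and $j\in\Ib$. For $k\in\I$, $l\in\Z$ and $0\le t\le n$, define operators on $\U^+$ by
\begin{align*}
D_{k,l}(x)&=\frac{q_k^{\,l}\,r_k(x)-q_k^{2-l-\langle h_k,|x|\rangle}\,{}_kr(x)}{q_k-q_k^{-1}},\\
D_k(n,t;\mu)&=\frac{[n-t]_k!}{[n]_k!}\sum_{0\le p_1<\dots<p_t<n}D_{k,\mu_k-2p_1}\circ\dots\circ D_{k,\mu_k-2p_t}.
\end{align*}
Formula \eqref{eq:xF} says that $xF_k\one_\mu=F_kx\one_\mu+D_{k,\mu_k}(x)\one_\mu$. Applying it $n$ times gives
\begin{equation}\label{eq:D}
xF_k^{(n)}\one_\mu=\sum_{t=0}^nF_k^{(n-t)}\,D_k(n,t;\mu)(x)\,\one_\mu.
\end{equation}
By \eqref{eq:tri}, it follows that $D_k(n,t;\mu)$ preserves $\aA\U^+$. For $0\le t\le n$ and $0\le u\le s$, put
\begin{equation}\label{eq:Zij}
Z_{ij}(n,t;s,u;\la)=D_i(s,u;\la)\,D_j(n,t;\la-s\alpha_i)\big(x^{(u)}_{i,\,\la-s\alpha_i-n\alpha_j}\big),
\end{equation}
with $x_{i,\mu}^{(u)}$ as in \eqref{eq:x}. This element has weight $u(\wb\alpha_i-\alpha_i)-t\alpha_j$, so it lies in $\aA\Ub$. We have
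\begin{equation}\label{eq:Zijact}
\cE_i^{(u)}F_j^{(n)}F_i^{(s)}v_\la=\sum_{t=0}^nF_j^{(n-t)}F_i^{(s-u)}Z_{ij}(n,t;s,u;\la)\,v_\la,
\end{equation}
and the left side is $0$ for $u>s$. To see this, apply \eqref{eq:D} twice. In the term containing $F_i^{(s-p)}$, the factor from $\U^+$ has degree $u-p$ in $E_i$. That factor is zero if $p>u$, and it kills $v_\la$ if $p<u$.

\subsection{Definition of $y_{i,j;n,m}(\la)$}
Fix $i\ne j\in\I$, $\la\in X$ and $r,n,s\ge0$. We abbreviate
\[
l=\la_i,\qquad l'=\la_i-2s-na_{ij},\qquad k(p)=\la_j-pa_{ji}.
\]
We define $W_{ij}^{r,n,s}(\la)\in\Ui$ in four cases, which cover all possibilities. Each sum runs over those $u,t\ge0$ for which all divided powers have nonnegative degree.

\begin{itemize}
\item[(a)] If $i\in\Ib$, or if $i\in\Iw$ and $\tau i\notin\{i,j\}$, then
\[
W_{ij}^{r,n,s}(\la)=B_i^{(r)}B_{j,k(s)}^{(n)}B_i^{(s)}.
\]
\item[(b)] If $\tau i=i\in\Iw$ and $j\in\Iw$, then
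\[
W_{ij}^{r,n,s}(\la)=\sum_u(-1)^uq_i^{u(r-1+na_{ij})}B_{i,l'}^{(r-u)}B_{j,k(s-u)}^{(n)}B_{i,l}^{(s-u)}Z_i(s,u;\la).
\]
\item[(c)] If $i\in\Iw$ and $j=\tau i$, then
\begin{multline*}
W_{ij}^{r,n,s}(\la)=\sum_{u,t}(-1)^{u+t}q_i^{u(r-1)+t(n-u-1)}B_i^{(r-u)}B_j^{(n-u-t)}B_i^{(s-t)}\\
\times Z_i(n,u;\la-s\alpha_i)\,Z_j(s,t;\la).
\end{multline*}
\item[(d)] If $\tau i=i\in\Iw$ and $j\in\Ib$, then
\[
W_{ij}^{r,n,s}(\la)=\sum_{u,t}(-1)^uq_i^{u(r-1)}B_{i,l'}^{(r-u)}B_j^{(n-t)}B_{i,l}^{(s-u)}Z_{ij}(n,t;s,u;\la).
\]
\end{itemize}
We then put
\begin{equation}\label{eq:y}
y_{i,j;n,m}(\la)=\sum_{r+s=m}(-1)^rq_i^{er(1-na_{ij}-m)}\,W_{ij}^{r,n,s}(\la).
\end{equation}
In split type, \eqref{eq:Zqs} shows that $y_{i,j;n,m}(\la)\one_{\ov\la}$ is the left side of \eqref{eq:split}.

A split node is orthogonal to $\Ib$. Using this, one sees that in $W_{ij}^{r,n,s}(\la)\one_{\ov\la}$ each index is compatible with the $\imath$weight on which its divided power acts. So every factor of every term is integral, by Proposition~\ref{prop:inv}.

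\begin{prop}\label{prop:W}
In $M(\la)$ we have $W_{ij}^{r,n,s}(\la)v_\la=F_i^{(r)}F_j^{(n)}F_i^{(s)}v_\la$. Consequently, $y_{i,j;n,m}(\la)\one_{\ov\la}=0$ for $n\geq1$ and $m>-na_{ij}$.
\end{prop}

\begin{proof}
We apply \eqref{eq:inv} to the three factors in turn. For $k\in\Iw$, the operator $\cE_k$ kills $xv_\la$ for every monomial $x\in\U^-$ which does not involve $F_{\tau k}$, since the resulting weight does not occur in $M(\la)$. We also use freely that $\Ub$ commutes with $F_k$ and with all $\imath$divided powers of $B_k$, for $k\in\Iw$.

First, $\cE_iv_\la=0$ gives $F_i^{(s)}v_\la=B_{i,l}^{(s)}v_\la$.

Next, outside case (c) we have $\cE_jF_i^{(s)}v_\la=0$, and hence
\begin{equation}\label{eq:two}
F_j^{(n)}F_i^{(s)}v_\la=B_{j,k(s)}^{(n)}B_{i,l}^{(s)}v_\la.
\end{equation}
In case (c), \eqref{eq:Zact} gives instead
\begin{equation}\label{eq:twoc}
F_j^{(n)}F_i^{(s)}v_\la=\sum_t(-1)^tq_i^{t(n-1)}B_j^{(n-t)}B_i^{(s-t)}Z_j(s,t;\la)v_\la.
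\end{equation}

Finally,
\[
F_i^{(r)}F_j^{(n)}F_i^{(s)}v_\la=\sum_u(-1)^uq_i^{u(r-1)}B_{i,l'}^{(r-u)}g_u,\qquad g_u=\cE_i^{(u)}F_j^{(n)}F_i^{(s)}v_\la.
\]
In case (a), $g_u=0$ for $u>0$, and we use \eqref{eq:two}. In case (b), \eqref{eq:comm} and \eqref{eq:Zact} give
\[
g_u=q_i^{una_{ij}}Z_i(s,u;\la)F_j^{(n)}F_i^{(s-u)}v_\la,
\]
and we use \eqref{eq:two} with $s-u$ in place of $s$. In case (c), \eqref{eq:Zact} applied to $v=F_i^{(s)}v_\la$ gives
\[
g_u=Z_i(n,u;\la-s\alpha_i)F_j^{(n-u)}F_i^{(s)}v_\la,
\]
and we use \eqref{eq:twoc} with $n-u$ in place of $n$. In case (d), we use \eqref{eq:Zijact}, the first step, and $F_j=B_j$.

The second assertion follows from \eqref{eq:SL} and Lemma~\ref{lem:free}.
\end{proof}

\subsection{The presentation of $\aA\dUi$}
Consider the quiver with vertex set $X_\imath$ and the following arrows, for $n\ge1$:
\begin{align*}
E_j^{(n)}\one_\zeta&:\ \zeta\longrightarrow\zeta+n\ov{\alpha_j}&&(j\in\Ib),\\
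B_{i,l}^{(n)}\one_\zeta&:\ \zeta\longrightarrow\zeta-n\ov{\alpha_i}&&(i\in\I,\ l\text{ compatible with }(i,\zeta)).
\end{align*}
If $i$ is not split, the index $l$ is ignored and there is a single arrow $B_i^{(n)}\one_\zeta$. Paths are read from right to left, and only their first idempotent is written.

\begin{thm}[Serre-Lusztig presentation]\label{thm:B}
For any admissible pair of symmetrizable Kac-Moody type, $\aA\dUi$ is the quotient of the path algebra of this quiver over $\A$ by the relations below. Here $\zeta$ runs over $X_\imath$, $\la\in X$ is any one chosen lift of $\zeta$, and $m,n\ge1$.
\begin{itemize}
\item[(R1)] The $E_j^{(n)}$, for $j\in\Ib$, satisfy \eqref{eq:DP} and \eqref{eq:SL} at every vertex.
\item[(R2)] For $j\in\Ib$ and $i\ne j$,
\begin{align*}
E_j^{(m)}B_{i,l}^{(n)}\one_\zeta&=B_{i,l}^{(n)}E_j^{(m)}\one_\zeta,\\
E_j^{(m)}B_j^{(n)}\one_\zeta&=\sum_{t\ge0}\qbinom{m-n+\la_j}{t}_jB_j^{(n-t)}E_j^{(m-t)}\one_\zeta.
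\end{align*}
\item[(R3)] For split $i$,
\[
B_{i,l+2}^{(n)}\one_\zeta=B_{i,l}^{(n)}\one_\zeta-\vs_iq_i^{2(n-2-l)}B_{i,l}^{(n-2)}\one_\zeta.
\]
\item[(R4)] For $\tau i=i\in\Iw$,
\[
\sum_{u=0}^{\min(m,n)}(-1)^uq_i^{u(m-1)}B_{i,\la_i-2n}^{(m-u)}B_{i,\la_i}^{(n-u)}Z_i(n,u;\la)\one_\zeta=\qbinom{m+n}{n}_iB_{i,\la_i}^{(m+n)}\one_\zeta.
\]
For all other $i\in\I$, the same relation holds with only the term $u=0$.
\item[(R5)] For $i\ne j\in\I$ and $m>-na_{ij}$, we have $y_{i,j;n,m}(\la)\one_\zeta=0$.
\end{itemize}
The same presentation holds for $R\otimes_\A\aA\dUi$, where $R$ is any commutative $\A$-algebra.
\end{thm}

In (R4) and (R5), the coefficients $Z_i,Z_{ij}\in\aA\Ub$ are read as $\A$-combinations of paths in the arrows $E_j^{(n)}$. By Theorem~\ref{thm:A} for $\Ib$, this is unambiguous modulo (R1). In quasi-split type, (R1) and (R2) are absent and all coefficients are given by \eqref{eq:Zqs}.

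\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $S$ be the presented algebra. By Proposition~\ref{prop:inv}, the arrows name elements of $\aA\dUi$. These satisfy (R1) and (R2) by \eqref{eq:DP}, \eqref{eq:SL}, \eqref{eq:EF} and Lemma~\ref{lem:comm}. They satisfy (R3) by Lemma~\ref{lem:shift}, and (R5) by Proposition~\ref{prop:W}. By \eqref{eq:inv} and \eqref{eq:Zact}, both sides of (R4) send $v_\la$ to $F_i^{(m)}F_i^{(n)}v_\la$, so (R4) holds by Lemma~\ref{lem:free}. We obtain a homomorphism $\phi:S\to\aA\dUi$.

Give $B_{i,l}^{(n)}\one_\zeta$ height $n$ and $E_j^{(n)}\one_\zeta$ height $0$. Let $S_{\le d}$ be the span of the paths of total height at most $d$, and let $\operatorname{gr}S$ be the associated graded algebra. Fix $\zeta$ and its lift $\la$.

By (R3), the class of $B_{i,l}^{(n)}\one_{\zeta'}$ in $\operatorname{gr}S$ is independent of $l$. In (R4) and (R5), all terms with $u>0$ or $t>0$ have smaller height than the remaining ones, and in the remaining ones the coefficients $Z_i,Z_{ij}$ equal $1$. So these classes satisfy \eqref{eq:DP} and \eqref{eq:SL} at every vertex $\zeta'$. By Theorem~\ref{thm:A} and (R1), replacing $F_i^{(n)}$ by $B_{i,l}^{(n)}$ therefore gives a well-defined $\A$-linear map
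\begin{equation}\label{eq:gr}
\aA\U^-\otimes_\A\aA\Ub\longrightarrow(\operatorname{gr}S)\one_\zeta.
\end{equation}
It is surjective, because (R2) moves the $E$'s to the right without increasing height.

Choose $\A$-bases $\{b\}$ of $\aA\U^-$ and $\{x\}$ of $\aA\Ub$ consisting of weight vectors. Write $b$ as an $\A$-combination of products of divided powers of the same weight as $b$. Replace each $F_i^{(n)}$ in this expression by $B_{i,l}^{(n)}$, with a compatible $l$, to obtain an element $\tilde b\,x\one_\zeta\in S\one_\zeta$. Since \eqref{eq:gr} is surjective, these elements span $S\one_\zeta$.

On $M(\la)$, the operator $B_{i,l}^{(n)}-F_i^{(n)}$ increases height by less than $n$, by \eqref{eq:rec}. Hence $\phi(\tilde b\,x\one_\zeta)v_\la$ lies in $\aA M(\la)$ and is congruent to $bxv_\la$ modulo smaller height. By \eqref{eq:M}, these vectors form an $\A$-basis of $\aA M(\la)$. So the composite
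\[
S\one_\zeta\xrightarrow{\ \phi\ }\aA\dUi\one_\zeta\longrightarrow\aA M(\la)
\]
takes a spanning family to a basis, and is bijective. The second map is injective by Lemma~\ref{lem:free}. Thus both maps are bijective, and $\phi$ is an isomorphism. The last assertion follows by base change.
\end{proof}

\begin{cor}\label{cor:iroot}
Let $\Bbbk$ and $\ell_i$ be as in Theorem~\ref{thm:root}. Then $\Bbbk\otimes_\A\aA\dUi$ is generated by the idempotents together with the arrows $B_{i,l}^{(n)}\one_\zeta$ and $E_i^{(n)}\one_\zeta$ for which $n\in\{1,\ell_i\}$ and $l\in\{0,1\}$. It has a presentation on these generators in which the number of relations starting at each vertex is bounded in terms of $|\I|$ alone.
\end{cor}

\begin{proof}
The preceding proof shows that \eqref{eq:gr} is an isomorphism of free $\A$-modules, so the filtration and \eqref{eq:gr} are compatible with base change to $\Bbbk$. By Theorem~\ref{thm:root}, the part of height at most $d$ is then spanned by the paths of height at most $d$ in the listed generators.

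Impose the following relations at each vertex. For the $E$'s, take the relations of Theorem~\ref{thm:root}. Take (R2) for each pair of listed generators, rewritten by \eqref{eq:mono}. Finally, each relation of Theorem~\ref{thm:root}, evaluated on the $B$'s, equals a combination of paths of smaller height; take one such identity for each relation. The filtration argument above, with Theorem~\ref{thm:root} in place of Theorem~\ref{thm:A}, shows that these relations are defining.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:B} uses only the leading terms of (R4) and (R5), so any other valid integral relations with the same leading terms would serve. By (R3) and Remark~\ref{rem:old}, the generators at a split node may be reduced to the usual $\imath$divided powers. The proof also recovers the result of \cite{BW21} that $\aA\dUi$ is a free $\A$-form of $\dUi$, without using a bar involution.
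\end{rem}

\begin{example}
Let $\tau i=i\in\Iw$, $j\in\Iw$ and $a_{ij}=-1$. Write $\gamma(l)=\gamma_i(1,l)$, so that $B_{i,l}^{(2)}=(B_i^2-\gamma(l))/[2]_i$. For $n=1$, $m=2$ and $l=\la_i$, the relation (R5) is
\[
\Big(B_{i,l+1}^{(2)}B_j-B_iB_jB_i+B_jB_{i,l}^{(2)}+q_i^{-1}B_j\gamma(l)\Big)\one_{\ov\la}=0.
\]
We have $\gamma(l+1)-q_i^{-2}\gamma(l)=q_i\vs_iz_i$. Multiplying by $[2]_i$ therefore recovers the $\imath$Serre relation of \cite{BK15,CLLW22}:
\[
B_i^2B_j-[2]_iB_iB_jB_i+B_jB_i^2=q_i\vs_i\,r_i(T_{\wb}E_i)\,B_j.
\]
\end{example}

\end{document}
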